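\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,cite}
\newcommand{\Ggg}{\Gamma_{\gamma\gamma}}
\newcommand{\bb}{{\rm b\bar b}}
\newcommand{\qq}{{\rm q\bar q}}
\newcommand{\EE}{{\rm e^+e^-}}
\newcommand{\Eobs}{E_{\rm obs}}
\begin{document}

\begin{center}
\textbf{\Large Measuring the two-photon decay width of the Higgs boson at a Photon Collider without an external branching ratio}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A method is presented for measuring $\Gamma({\rm H}\to\gamma\gamma)$ itself, rather than its product with a branching ratio, in photon--photon collisions. It uses an event weight whose mean is exactly one for every fully visible hadronic decay, of any multiplicity and shape, although particles are lost along the beams. For ten years at the X-ray Compton collider XCC, an analytic leading-order estimate gives a statistical error of 0.8\% with arbitrary new decays of this kind allowed. The published projection of 1.5\% requires eight years of separate ${\rm e}\gamma$ running. If invisible decays are allowed as well, a new combination of the $\gamma\gamma$ and ${\rm e}\gamma$ samples lowers that projection from 1.54\% to 1.34\%.
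\end{abstract}

\section{Introduction}

Every charged particle that obtains mass from the Higgs field contributes to the width $\Ggg=\Gamma({\rm H}\to\gamma\gamma)$. The width can therefore reveal particles too heavy to be produced. At a Photon Collider it fixes the total Higgs production rate, but each decay channel X measures only $\Ggg\times{\rm BR}({\rm H}\to{\rm X})$. The sum over the known channels equals $\Ggg$ only if no other decays exist.

This study removes that assumption without input from a second machine. The signal and background rates are calculated in section 2. The selection and the proof of its decay independence are given in section 3, and the resulting errors in section 4.

M\"onig and Rosca \cite{mr} found a statistical error of 2.1\% on $\Ggg\times{\rm BR}({\rm H}\to\bb)$ for a mass of 120 GeV. With a branching ratio from $\EE$ collisions this gave 3\% on $\Ggg$. Other studies with optical lasers reached similar values \cite{optical}. The XCC design \cite{xcc22,xcc23,xcc26} uses X-ray lasers and brings the error on the product to a few per mille. For Standard Model decays only, it gives $\Ggg$ to 0.2\% \cite{xcc23}. When new decays are allowed, the normalisation is taken from the recoil electron in ${\rm e^-}\gamma\to{\rm e^-H}$. Four years of $\gamma\gamma$ running and eight years of ${\rm e}\gamma$ running then give 0.77\% on the coupling, or 1.54\% on $\Ggg$ \cite{xcc22}. This is our benchmark. A later version of the design moves the recoil measurement to a second stage at 380 GeV, with an error of about one per cent \cite{xcc23}.

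Counting all decays of a narrow resonance is the classical way to measure the electronic widths of quarkonia. The difficulty here is that the efficiency must be known for decays that are themselves unknown. In the hadronic recoil analysis of $\EE\to{\rm ZH}$ this is achieved approximately, by balancing the efficiencies of simulated modes \cite{thomson}. Weighting an event with its inverse acceptance is due to Horvitz and Thompson \cite{ht}, and has been applied to two-body decays in Refs.~\cite{defid}. It normally requires all decay products to be seen. The new element below is a weight that remains exact when an unknown number of them is lost.

\section{Signal and background processes}

Let $M=125$ GeV be the Higgs mass, $W=\sqrt s$ the collision energy and ${\cal L}_0$ the luminosity with $J_z=0$. The number of Higgs bosons is
\begin{equation}
N_{\rm H}=\frac{8\pi^2\Ggg}{M^2}\,\frac{d{\cal L}_0}{dW}\Big|_{M},
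\label{rate}
\end{equation}
where the prefactor is 18.3 pb\,GeV in the Standard Model. We use the ten-year XCC programme of Ref.~\cite{xcc26}, with $N_{\rm H}=1.1\times10^6$ and 500 fb$^{-1}$ of $\gamma\gamma$ luminosity above 100 GeV. The electron beams have energy $E=62.8$ GeV and 90\% polarisation, and the Compton parameter is $x_{\rm C}=1000$. Since neither photon can exceed the beam energy, the Higgs velocity is below about 0.5\%. We treat the Higgs boson as being at rest.

As in Ref.~\cite{xcc26}, particles are detected only for $|\cos\theta|<c=0.95$. Inside this region the response is taken to be independent of direction, and pile-up is neglected. The selection will require an observed energy
\begin{equation}
\Eobs>M-\Delta,\qquad \Delta=10\ {\rm GeV}.
\label{cut}
\end{equation}
This implies $W>114.5$ GeV and an energy loss below 10.6 GeV. The small longitudinal boost of such events is neglected.

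The luminosity in this window follows from the Compton spectrum \cite{compton} at large $x_{\rm C}$. For a photon of energy $\omega$, put $u=1-\omega/E$ and $\xi=x_{\rm C}u\ge1$. The 95\% of electrons with the helicity of the laser give a spectrum $(\xi-1)\,d\xi/\xi^2$. The other 5\% give $d\xi/\xi^2$ near the edge. In both cases the photon takes the helicity of the electron. The integral of the first spectrum is
$$\Lambda(u)=\ln(x_{\rm C}u)-1+1/(x_{\rm C}u).$$
To logarithmic accuracy, the luminosity above $W$ is proportional to $\Lambda^2(1-W^2/4E^2)$. The window thus contains a fraction $(4.14/4.91)^2=0.71$ of the 500 fb$^{-1}$, and the mean of $M^2/W^2$ in it is about 1.07. Cross sections falling as $1/s$ can therefore be evaluated at $W=M$ with an effective luminosity of 380 fb$^{-1}$. About 1.3\% of the photons in each beam have the wrong helicity, so we take a $|J_z|=2$ fraction of 3\%.

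As a check, the self-convolution of $(\xi-1)/\xi^2$ equals 0.20 at the Higgs mass, where $\xi_1+\xi_2=9.6$. Equation (\ref{rate}) then gives $N_{\rm H}=1.2\times10^6$, close to the simulated value.

The Born cross section for $\gamma\gamma\to\qq$ with $|J_z|=2$, summed over five flavours with $\sum Q^4=35/81$, is
\begin{equation}
\sigma_2=\frac{24\pi\alpha^2\sum Q^4}{s}\left[\ln\frac{1+c}{1-c}-c\right]=117\ {\rm pb}.
\end{equation}
For $J_z=0$ the Born term is suppressed by the quark mass, but hard gluon emission is not \cite{mr,gluon}. Let $x_{1,2}=2E_{1,2}/\sqrt s$ and $\theta_{1,2}$ refer to the quark and the antiquark. Only maximally helicity violating amplitudes \cite{mp} contribute. Summed over final helicities and colours, they give for each flavour
$$|{\cal M}|^2=32e^4g_s^2Q^4\,\frac{s_{\qq}\,(s_{\rm qg}^2+s_{\rm \bar qg}^2)}{s^2\,p_{T1}^2\,p_{T2}^2}.$$
With the phase space $s\,dx_1dx_2/(128\pi^3)$ one obtains
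\begin{equation}
\sigma_0=\kappa\int dx_1dx_2\,\frac{(x_1+x_2-1)\left[(1-x_1)^2+(1-x_2)^2\right]}{x_1^2x_2^2}
\left\langle\frac{1}{\sin^2\theta_1\sin^2\theta_2}\right\rangle .
\label{s0}
\end{equation}
Here $\kappa=128\alpha^2\alpha_s\sum Q^4/s=8.29$ pb for $\alpha_s=0.113$. The brackets denote the average over orientations, with rejected orientations counted as zero.

This integral can be bounded in closed form. By symmetry, replace the square bracket by $2(1-x_1)^2$. Put $x=x_1$ and $z=(1-\cos\theta_{12})/2$, where $\theta_{12}$ is the angle between the quarks. Then $x_2=(1-x)/(1-zx)$, and the measure in front of the average becomes
$$\frac{2z(1-x)^2}{1-zx}\,dx\,dz\le 2z(1-x)\,dx\,dz,\qquad 0<x,z<1 .$$
Let $f_1$ and $f_2$ be even functions of the two quark directions and $C(z)=\langle f_1f_2\rangle$. Evenness gives $C(z)=C(1-z)$. A uniform $z$ corresponds to independent directions, so
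$$\int_0^1 2z\,C(z)\,dz=\int_0^1C(z)\,dz=\langle f_1\rangle\langle f_2\rangle .$$
The average of $1/\sin^2\theta$ restricted to the detector is $A={\rm artanh}\,c=1.83$. Events with both quarks inside the detector therefore obey
\begin{equation}
\sigma_0^{\rm in}\le\tfrac12\kappa A^2=13.9\ {\rm pb}.
\end{equation}

A quark in the beam hole must have $x_i<x_0=0.17$. This requires $x<x_0$ or $1-x<x_0$, and the integral of $1-x$ over these two ranges is $x_0$. The collinear singularity is cut off by the quark mass $m$, which replaces one factor $A$ by $A_{\rm h}\simeq\ln(2E_{\rm q}/m)-A$. Taking the largest energy, 10.6 GeV, and $m=0.3$ GeV for all flavours overestimates the logarithm and gives $A_{\rm h}=2.43$. Hence we use
\begin{equation}
\sigma_0^{\rm hole}=\kappa\,x_0AA_{\rm h}=6.3\ {\rm pb}.
\end{equation}
These rates are much larger than the $\gamma\gamma\to\qq$ yields after preselection in Ref.~\cite{xcc26}, and we use them instead.

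Spent electrons and the positrons created in the laser pulses also collide. We estimate their contribution from the charm preselection of Ref.~\cite{xcc26}, which requires a dijet mass above 100 GeV and keeps 67\% of ${\rm H}\to{\rm c\bar c}$. It leaves $7.7\times10^5$ events from $\EE\to\qq$, ${\rm e}\gamma\to{\rm e}\qq$ and four-quark production. Dividing by this efficiency and by a charm fraction of 0.17 gives $6.7\times10^6$ events of all flavours.

The Born cross section for $\EE\to\qq$ is about 930, 420, 250, 170, 125 and 100 pb at $W=100,105,\dots,125$ GeV. Its integral up to $2E$ is $7.1\times10^3$ pb\,GeV from 100 GeV and $1.4\times10^3$ pb\,GeV from 114.5 GeV. For a flat luminosity spectrum the window contains 20\% of these events, or $1.3\times10^6$. A falling spectrum gives fewer.

\section{Event selection}

Events are selected if they satisfy (\ref{cut}), contain more than 10 GeV of hadronic energy and have no electron above 5 GeV. The last two cuts remove lepton pairs, Compton and M\o ller scattering, and most ${\rm e}\gamma$ events.

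Let $V$ be the energy that the detector would record if it had no beam holes. We call a decay \emph{fully visible hadronic} if $V=M$, hadrons carry more than 20 GeV, and no electron has more than 5 GeV. Nothing is assumed about intermediate states, multiplicity or shape. Such a decay passes the last two cuts whenever it passes (\ref{cut}).

A plain count depends strongly on the decay. Two back-to-back particles are accepted with probability 95\%. A uniform energy flow loses 6.25 GeV and is always accepted. Twenty particles of equal energy, directed at the faces of an icosahedron, are accepted with probability 50\%, since each of their ten axes carries more than $\Delta$.

To remove this dependence, consider the six axes through opposite vertices of an icosahedron and the ten through opposite face centres. This is a known packing of sixteen lines \cite{chs}. The largest cosine between two of them is
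$$\sqrt{(5+2\sqrt5)/15}=0.795<2c^2-1=0.805 .$$
Sixteen copies of the beam hole, one double cone around each axis, are therefore disjoint.

For each event, choose $J\in\{1,\dots,16\}$ uniformly at random. Turn the icosahedron by a fixed rotation $R_J$ that puts axis $J$ along the beam. Let $L_j$ be the energy in cone $j$. The energy $L_J$ is lost, but the other fifteen cones lie inside the detector. Let $K$ be the number of these fifteen with $L_j\ge\Delta$, and give the event the weight
\begin{equation}
w=\frac{16}{16-K}\quad\text{if it is selected},\qquad w=0\quad\text{otherwise}.
\label{weight}
\end{equation}
Only observed particles enter. For $\Eobs<130$ GeV one has $K\le12$ and $w\le4$.

\emph{The mean weight $\varepsilon=\langle w\rangle$ equals one for every fully visible hadronic decay. For any decay with $V\le M$ it lies between zero and one.}

To prove this, note that the decay distribution of a spin-0 particle at rest is invariant under rotations. The event seen from the frame of the icosahedron therefore has the same distribution for each value of $J$. The quantities $V,L_1,\dots,L_{16}$ are defined in that frame, so they are independent of $J$. We may fix them and average over $J$ alone.

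Consider first the cut (\ref{cut}) by itself, and define
$$N=\#\{j:L_j\ge\Delta\},\qquad N'=\#\{j:L_j\ge\Delta+V-M\}.$$
The cones are disjoint, so $N\le V/\Delta$, and $N<16$ whenever $V<16\Delta$. Since $\Eobs=V-L_J$, exactly $16-N'$ values of $J$ pass the cut. If $V\le M$, each of them has $L_J<\Delta$ and hence $K=N$. If $V>M$, then $16-N$ of them have $K=N$, and the other $N-N'$ have $K=N-1$. The average over $J$ is therefore
\begin{equation}
\bar w=\begin{cases}
1-\dfrac{N'-N}{16-N}, & V\le M,\\[2ex]
1+\dfrac{N-N'}{17-N}, & M<V<16\Delta .
\end{cases}
\label{mean}
\end{equation}
For $V=M$ one has $N'=N$ and $\bar w=1$, and for $V<M$ one has $0\le\bar w\le1$. The other two cuts can only lower the weight, and they have no effect on fully visible hadronic decays. This proves both statements.

The construction works for any $\Delta>M/16$, which is close to the best possible. For $\Delta<(1-c)M=M/20$, the acceptance of a nearly uniform energy flow tends to zero, and no bounded weight can have mean one for all decays.

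Equation (\ref{mean}) also describes the effect of the energy resolution, which makes $V$ differ from $M$. Let $P$ be the probability that the lost energy lies between $\Delta$ and $\Delta+V-M$. The independence of $J$ gives $\langle|N-N'|\rangle=16P$. For $V<130$ GeV and the cut (\ref{cut}) alone, it follows that
$$|\varepsilon-1|\le4P .$$
Smearing thus matters only for events whose lost energy is near the threshold. For the known decays it can be simulated, so the unknown part of the effect is proportional to the branching ratio into new modes.

\section{Results}

The background is measured by lowering the beam energy and $M-\Delta$ by 1\%. The edge of the spectrum is then 0.7 GeV below the resonance, and the Breit--Wigner tail leaves less than 0.1\% of the signal. Let a fraction $f$ of the time be spent on resonance, and let $\Sigma_{\rm on}$ and $\Sigma_{\rm off}$ be the sums of weights in the two runs. After the background has been scaled to the same energy,
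$$\hat\Sigma=\frac{\Sigma_{\rm on}}{f}-\frac{\Sigma_{\rm off}}{1-f}$$
has expectation $N_{\rm H}\langle w\rangle$.

Standard Model channels X with neutrinos or hard electrons, and the non-hadronic ones, have $\varepsilon_{\rm X}<1$. Their yields $\hat S_{\rm X}$, corrected for efficiency and scaled to the full running time, are measured by the usual exclusive analyses. The estimator of the total rate is
\begin{equation}
\hat N_{\rm H}=\hat\Sigma+\sum_{\rm X}(1-\varepsilon_{\rm X})\,\hat S_{\rm X}.
\label{est}
\end{equation}
Each known decay and each new fully visible hadronic decay contributes one unit on average. Equation (\ref{rate}) then gives $\Ggg$ without an external branching ratio.

If a fraction $\eta_{\rm X}$ of the new decays is attributed to channel X, there is a relative bias ${\rm BR}_{\rm new}\sum(1-\varepsilon_{\rm X})\eta_{\rm X}$. The channels in which $1-\varepsilon_{\rm X}$ is appreciable are identified by leptons, photons or heavy-flavour tags. For new decays into light hadrons, the corresponding $\eta_{\rm X}$ is a misidentification rate.

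Let $S_2$ and $B_2$ be the expected sums of $w^2$ for signal and background over the full running time. The variance of $\hat\Sigma$ is $(S_2+B_2)/f+B_2/(1-f)$. Minimising over $f$ gives
\begin{equation}
\frac{\delta\hat\Sigma}{N_{\rm H}}=\frac{\sqrt{S_2+B_2}+\sqrt{B_2}}{N_{\rm H}} .
\label{err}
\end{equation}
At parton level $K$ is at most the number of observed partons, and a back-to-back pair has $K\le1$. Table \ref{tab} uses these largest values. For signal events with up to four partons, $w\le4/3$ and $S_2\le1.5\times10^6$.

\begin{table}[t]
\centering
\begin{tabular}{lccc}
\hline
Process & Events & $w^2$ & Contribution to $B_2$\\
\hline
$\qq{\rm g}$, $J_z=0$, both quarks seen & $5.3\times10^6$ & $(16/13)^2$ & $8.0\times10^6$\\
$\qq{\rm g}$, $J_z=0$, one quark lost & $2.4\times10^6$ & $(16/14)^2$ & $3.1\times10^6$\\
$\qq$, $|J_z|=2$ & $1.3\times10^6$ & $(16/15)^2$ & $1.5\times10^6$\\
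$\EE$, ${\rm e}\gamma$, four quarks & $1.3\times10^6$ & $(16/15)^2$ & $1.5\times10^6$\\
\hline
Total & $1.0\times10^7$ & & $1.4\times10^7$\\
\hline
\end{tabular}
\caption{Estimated background for ten years of running.}
\label{tab}
\end{table}

Equation (\ref{err}) gives 0.70\%, at $f=0.51$. The full sum $\sum\hat S_{\rm X}$ is measured to 0.20\% with $1.3\times10^6$ Higgs bosons \cite{xcc23}, which scales to 0.30\% for our time on resonance. The coefficients $1-\varepsilon_{\rm X}$ do not exceed one, so we assign this whole error to the second term of (\ref{est}). The exclusive samples contain only a small part of the inclusive one, and we add the errors in quadrature:
\begin{equation}
\frac{\delta\Ggg}{\Ggg}=0.70\%\oplus0.30\%=0.76\% .
\label{main}
\end{equation}
This is half the error of Ref.~\cite{xcc22}, in ten years instead of twelve and at a slightly lower Higgs production rate. The excess $\hat N_{\rm H}-\sum\hat S_{\rm X}$ would limit new fully visible hadronic decays that escape the exclusive analyses to 1.3\% at 95\% confidence level. The corresponding limit in Ref.~\cite{xcc22} is 2.7\%.

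The gain does not depend on the details of table \ref{tab}. Suppose that the $\EE$ luminosity above 100 GeV, 190 fb$^{-1}$ when scaled from Ref.~\cite{xcc23}, were unpolarised and flat in $W$. It would give $1.1\times10^7$ events, and the error would be 1.0\%. The error reaches 1.54\% only for $B_2=6.8\times10^7$, almost five times our estimate.

New decays with large missing energy are not covered by (\ref{main}), whereas the recoil method does not depend on the decay. For complete generality the two data sets can be combined, using the $\gamma\gamma$ sample as a control variate. Choose any selection and apply it in the Higgs rest frame in both runs. At the ${\rm e}\gamma$ energy of 140 GeV the Higgs velocity is 0.11, so both detector acceptances contain $|\cos\theta^*|<0.937$, and we restrict both runs to this region.

Let $\phi$ be the efficiency of the selection for the true, unknown mixture of decays. The selected $\gamma\gamma$ events measure $\phi\,\Ggg$. The recoil-tagged events that \emph{fail} the selection measure $(1-\phi)\,\Ggg$. The sum is unbiased for all decays, including invisible ones. The two runs are independent, so for $n$ tagged events
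\begin{equation}
\left(\frac{\delta\Ggg}{\Ggg}\right)^2=\frac{1-\phi}{n}+\frac{\left(\sqrt{S+B}+\sqrt B\right)^2}{N_{\rm H}^2},
\label{comb}
\end{equation}
where $S$ and $B$ are the selected signal and background in the $\gamma\gamma$ run. Counting all tagged events gives $1/n$ instead.

The programme of Ref.~\cite{xcc22} has $n=4000$ and $N_{\rm H}=0.5\times10^6$. Its error is essentially $1/\sqrt n$, so we also neglect the background to the recoil tag. Such a background would add no more to (\ref{comb}) than to the variance of the plain count.

For the selection we take the $\bb$ preselection of Ref.~\cite{xcc26}. It keeps $3.5\times10^5$ of $1.1\times10^6$ Higgs bosons, so $\phi=0.32$. The narrower acceptance changes $\phi$ by about one part in a hundred. The published background is $6.8\times10^5$ events. We add $3.4\times10^5$ events for the b-quark share, 1/35, of the $\gamma\gamma$ rates of section 2, evaluated with the full 500 fb$^{-1}$. Scaling to $0.5\times10^6$ Higgs bosons gives $S=1.6\times10^5$ and $B=4.6\times10^5$, and
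\begin{equation}
\frac{\delta\Ggg}{\Ggg}=1.30\%\oplus0.29\%=1.34\% ,
\end{equation}
compared with 1.54\% from the same running time. Further channels would increase $\phi$.

\section{Conclusions}

A Photon Collider can normalise its own Higgs sample. The weight (\ref{weight}) counts every fully visible hadronic decay with mean one, whatever its form. With arbitrary new decays of this kind allowed, we estimate a statistical error of 0.8\% on $\Ggg$ at the XCC, without an ${\rm e}\gamma$ run or an $\EE$ collider. The ratios $\hat S_{\rm X}/\hat N_{\rm H}$ give absolute branching ratios, in which the luminosity spectrum cancels. With no restriction on the decays, the combination (\ref{comb}) improves the recoil measurement from 1.54\% to 1.34\%.

These results concern $\Ggg$ from a Photon Collider alone. They do not improve the XCC error on $\Ggg\times{\rm BR}({\rm H}\to\bb)$, and adding data from an $\EE$ Higgs factory could give a similar or smaller error on $\Ggg$.

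The decay independence is exact for the detector model of section 2. The numerical errors are statistical and rest on leading-order rates and published yields; no simulation was performed. A full study must include higher orders, the detector response and the small interference with the continuum \cite{ds}. It must also control the ratio of the backgrounds on and off resonance to about $3\times10^{-4}$ to keep the subtraction error below 0.3\%. As in the earlier analyses, the $J_z=0$ luminosity at the Higgs mass has to be measured separately \cite{lumi}.

\end{document}
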